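\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\fl}{\underline{f}}
\newcommand{\fu}{\overline{f}}
\newcommand{\Al}{\underline{A}}
\newcommand{\Au}{\overline{A}}
\newcommand{\nm}[1]{\|#1\|_\infty}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\bf Necessary and sufficient conditions for continua of positive solutions of non-autonomous and non-local singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
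\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-A(x,\int_\Omega u^\gamma)\Delta_pu=\lambda f(x,u)$, where $A$ and $f$ are positive and continuous and $f$ may behave arbitrarily at $u=0$. For $\gamma\ge0$ we find a necessary and sufficient condition for an unbounded continuum of positive solutions to emanate from $(0,0)$, and we determine how far the continuum extends in $\lambda$. When $f$ is comparable to a function of $u$, the conditions become explicit in terms of a one-dimensional time map. This gives the sharp form of a theorem of Santos, Santos and Mishra. We also prove existence for $\gamma<0$ and non-autonomous $A$, in a range of $\gamma$ which is optimal for such $f$.
\end{abstract}

\noindent{\it\footnotesize 2020 Mathematics Subject Classification:} {\scriptsize 35B32, 35J25, 35J75, 35J92}\\
{\it\footnotesize Key words:} {\scriptsize Singular nonlinearities, non-local problems, global bifurcation, supersolutions, time map.}

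\section{Introduction}

This paper is concerned with connected sets of solutions of the problem
$$
(P)\quad\left\{\begin{array}{l}
-A\Big(x,\displaystyle\int_\Omega u^\gamma dx\Big)\Delta_pu=\lambda f(x,u)\ \mbox{ in }\Omega,\\[2mm]
u>0\ \mbox{ in }\Omega,\quad u=0\ \mbox{ on }\partial\Omega.
\end{array}\right.
$$
Here and below $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain, $1<p<\infty$, $\gamma\in\R$, $\lambda>0$, and
$$A\in C(\Ob\times[0,\infty),(0,\infty)),\qquad f\in C(\Ob\times(0,\infty),(0,\infty)).$$
Thus $f(x,t)$ may tend to zero, oscillate or blow up at any rate as $t\to0^+$.

Coefficients of this kind model diffusion whose rate depends on the total population \cite{CL}. If $A$ does not depend on $x$, it can be absorbed in the parameter; see \cite{SS} for strongly singular problems of that type. No such reduction is available in the non-autonomous case, which was studied by bifurcation methods in \cite{FMS} for $p=2$ and sublinear powers. Building on the work of Crandall, Rabinowitz and Tartar \cite{CRT} on local singular problems, Santos, Santos and Mishra proved the following result \cite[Theorem 1.1]{SSM}.

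\begin{thmA}
Let $1<p<N$ and $\gamma\ge0$, and assume
\begin{itemize}
\item[$(f_0)$] $f(x,t)/t^{p-1}\to\infty$ as $t\to0^+$, uniformly in $\Ob$.
\end{itemize}
Then an unbounded continuum of solutions of $(P)$ emanates from $(0,0)$. It contains a solution for every $\lambda>0$ provided that $\inf A>0$ and
\begin{itemize}
\item[$(f_\infty)$] $f(x,t)/t^{p-1}\to0$ as $t\to\infty$, uniformly in $\Ob$.
\end{itemize}
\end{thmA}

Among later works, \cite{SGS} describes the branch for $A\equiv1$ and $f=u^{-\delta}+u^q$, while \cite{GRSS,FGS} obtain multiplicity for degenerate coefficients that do not depend on $x$. These papers also rely on pointwise information about $f(x,t)/t^{p-1}$. For local non-singular problems, conditions on the primitive of $f$ are known to yield solutions for fixed $\lambda$ \cite{FGZ,OZ}, and the bifurcation points of oscillating nonlinearities with zeros are studied in \cite{CMM,MT}. We are not aware of a characterization of the functions $f$ for which the conclusions of Theorem A hold, even for $A\equiv1$ and $p=2$. Our aim is to give one.

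As in Theorem A, we work in $X=\R\times C(\Ob)$. For an open set $U$ we write $\W(U)=W^{1,p}_{\rm loc}(U)\cap C(\overline U)$. Equations and differential inequalities are understood in the sense of distributions.

\begin{definition}
A pair $(\lambda,u)\in(0,\infty)\times\W(\Omega)$ is a solution of $(P)$ if $u>0$ in $\Omega$, $u=0$ on $\partial\Omega$, $u^\gamma\in L^1(\Omega)$ and the equation holds. The set of solutions is denoted by $\Sol$. A continuum emanating from $(0,0)$ is a closed connected set $\Sigma\subset X$ with $(0,0)\in\Sigma$ and $\emptyset\ne\Sigma\setminus\{(0,0)\}\subset\Sol$.
\end{definition}

A solution satisfies $(u-\epsilon)^+\in W_0^{1,p}(\Omega)$ for all $\epsilon>0$, which is the boundary condition of \cite{SSM}. The next definition is modelled on the generalized principal eigenvalue of Berestycki, Nirenberg and Varadhan \cite{BNV}.

\begin{definition}
Let $D\subset\Omega$ be a domain and $\mu\ge0$. A $\mu$-supersolution in $D$ is a function $w\in\W(D)$ with $w>0$ and $-\Delta_pw\ge\mu f(x,w)$ in $D$. For $r>0$ we set
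\begin{align*}
\Lambda_D(r)&=\sup\{\mu:\mbox{there is a $\mu$-supersolution in $D$ with $0<w\le r$ on $\overline D$}\},\\
\Lambda^*&=\sup\{\mu:\mbox{there is a $\mu$-supersolution in $\Omega$}\},
\end{align*}
and we write $\Lambda=\Lambda_\Omega$.
\end{definition}

These quantities do not involve $A$ or $\gamma$. The function $\Lambda_D$ is non-decreasing, and $\Lambda\le\Lambda_D$. To include negative exponents, put $\fl(t)=\min_{\Ob}f(\cdot,t)$, $\fu(t)=\max_{\Ob}f(\cdot,t)$ and, for a positive continuous function $g$ on $(0,\infty)$,
$$J_\gamma(g)=\int_0^{1/2}t^\gamma\Big(\int_t^1g\Big)^{-1/p}dt.$$
This integral is always finite when $\gamma>-1$. Our first four theorems use the hypothesis
\begin{itemize}
\item[$(A_\gamma)$] either $\gamma\ge0$, or $\gamma<0$, $J_\gamma(\fl)<\infty$ and $0<\inf A\le\sup A<\infty$,
\end{itemize}
which is no restriction in the setting of Theorem A. Our main result is the following.

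\begin{theorem}\label{T1}
Assume $(A_\gamma)$. The following are equivalent:
\begin{itemize}
\item[a)] $\Lambda(0^+)=0$;
\item[b)] a continuum emanates from $(0,0)$;
\item[c)] there is a continuum emanating from $(0,0)$ on which $\nm{u}$ takes every value in $[0,\infty)$.
\end{itemize}
If $\inf A>0$ and $\sup_r\Lambda(r)=\infty$, every continuum $\Sigma$ as in c) satisfies $\Proj\Sigma=(0,\infty)$.
\end{theorem}

Here $\Proj\Sigma$ is the set of $\lambda>0$ for which $(\lambda,u)\in\Sigma$ for some $u$. The next result, which covers every $f$ satisfying $(f_0)$, identifies the exact substitute for $(f_\infty)$.

\begin{theorem}\label{T2}
Assume $(A_\gamma)$, $\inf A>0$, and $\Lambda_D(0^+)=0$ for some domain $D\Subset\Omega$. Then the component $\Sigma$ of $(0,0)$ in $\Sol\cup\{(0,0)\}$ is an unbounded continuum, and
\begin{equation}\label{proj}
\Lambda^*\inf A\le\sup\Proj\Sigma\le\sup\Proj\Sol\le\Lambda^*\sup A.
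\end{equation}
In particular $\Proj\Sigma=(0,\infty)$ if $\Lambda^*=\infty$, and the converse holds when $A$ is bounded.
\end{theorem}

Both conditions can be tested by a quadrature. Consider the time map
$$T_g(r)=\int_0^r\Big(\int_t^rg\Big)^{-1/p}dt,\qquad r>0,$$
and put $f_B(t)=\min_{\overline B}f(\cdot,t)$ for a ball $B\subset\Omega$. We write $f\asymp g$ if $f(x,t)/g(t)$ lies between two positive constants.

\begin{theorem}\label{T3}
There are $c=c(\Omega,p)>0$ and $C=C(N,p)$ such that, for all $r>0$ and all balls $B\subset\Omega$ of radius $R$,
\begin{gather}
c\sup_{t\le r}T_{\fu}(t)^p\le\Lambda(r)\le\Lambda_B(r)\le CR^{-p}\sup_{t\le r}T_{f_B}(t)^p,\label{est1}\\
c\sup_{t>0}T_{\fu}(t)^p\le\Lambda^*\le CR^{-p}\sup_{t>0}T_{f_B}(t)^p.\label{est2}
\end{gather}
Consequently, under $(A_\gamma)$:
\begin{itemize}
\item[a)] if $f\asymp g$ for $0<t\le1$, an unbounded continuum emanates from $(0,0)$ if and only if $T_g(r)\to0$ as $r\to0^+$;
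\item[b)] if $f\asymp g$ for all $t>0$ and $0<\inf A\le\sup A<\infty$, a continuum $\Sigma$ with $\Proj\Sigma=(0,\infty)$ emanates from $(0,0)$ if and only if $\lim_{r\to0^+}T_g(r)=0$ and $\limsup_{r\to\infty}T_g(r)=\infty$.
\end{itemize}
\end{theorem}

If the branch is not required to be closed in $X$, a weaker condition is the right one. Set
$$L(g)=\limsup_{t\to0^+}\,t^{-p}\int_0^tg\ \in[0,\infty].$$

\begin{theorem}\label{T4}
Assume $(A_\gamma)$.
\begin{itemize}
\item[a)] If $L(\fl)>0$, there is a connected set $\Sigma\subset\Sol$ on which $\nm{u}$ takes every value in $(0,\infty)$. If also $L(f_B)=\infty$ for some ball $B\subset\Omega$, then $(0,0)\in\overline\Sigma$.
\item[b)] If $(0,0)\in\overline\Sol$, then $L(\fu)=\infty$.
\end{itemize}
Thus, if $f\asymp g$ for $0<t\le1$, then $(0,0)$ lies in the closure of an unbounded connected set of solutions if and only if $L(g)=\infty$.
\end{theorem}

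For $\gamma<0$ some restriction on $A$ is needed in Theorem \ref{T1}, since there may be no solution for small $\lambda$ \cite[Theorem 1.2 c)]{SSM}. Existence in this case was obtained in \cite[Theorem 1.3]{SSM} only for $-1<\gamma<0$ and $A$ independent of $x$. Our last result allows an arbitrary $A$.

\begin{theorem}\label{T5}
Let $\gamma<0$.
\begin{itemize}
\item[a)] If $J_\gamma(\fu)=\infty$, then $\Sol=\emptyset$.
\item[b)] Suppose that $J_\gamma(\fl)<\infty$ and that $T_{\fu}(r)\to\infty$ as $r\to\infty$ (the latter follows from $(f_\infty)$). Then there is a connected set $\Sigma\subset\Sol$ on which $\int_\Omega u^\gamma$ takes every value in $(0,\infty)$, and $\Proj\Sigma$ is an unbounded interval. If also $\Lambda(0^+)=0$ and $\liminf_{s\to\infty}\max_{\Ob}A(\cdot,s)<\infty$, then $\Proj\Sigma=(0,\infty)$.
\end{itemize}
In particular, if $(f_\infty)$ holds and $f\asymp t^\delta$ for $0<t\le1$, with $\delta\in\R$, then $\Sol\ne\emptyset$ if and only if
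$$\gamma>-\max\Big\{1,\frac{p-1-\delta}{p}\Big\}.$$
\end{theorem}

In relation to \cite{SSM}, the main points are these:
\begin{itemize}
\item[$i)$] Theorem \ref{T1} replaces $(f_0)$ by a condition that is necessary and sufficient for every $f$, and shows that the continuum can always be taken unbounded in $\nm u$;
\item[$ii)$] Theorems \ref{T2} and \ref{T3} replace $(f_\infty)$ by an optimal condition and make both conditions explicit. They contain Theorem A, and they apply to functions for which the limit in $(f_0)$ holds at only one point, or at none (Remark \ref{R1});
\item[$iii)$] Theorem \ref{T4} yields a global branch in cases where no continuum emanates from $(0,0)$ (Remark \ref{R2});
\item[$iv)$] Theorem \ref{T5} settles existence for singular non-autonomous non-local terms, and reaches exponents $\gamma\le-1$ when $f$ is strongly singular.
\end{itemize}
If $f$ is not comparable to a function of $t$, the explicit conditions in Theorems \ref{T3}--\ref{T5} leave a gap between $\fl$ and $\fu$. The equivalences in Theorems \ref{T1} and \ref{T2} do not need comparability.

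The paper is organized as follows. Section 2 contains the pointwise estimates. Theorem \ref{T1} is proved in Section 3 and Theorems \ref{T2}--\ref{T4} in Section 4. Section 5 is devoted to Theorem \ref{T5}. We use the following notation:
\begin{itemize}
\item $p'=p/(p-1)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $g$ is always a positive continuous function on $(0,\infty)$.
\item $\rho_0>0$ is such that $\partial\Omega$ has a tubular neighbourhood of width $4\rho_0$ on each side.
\item For $0\le\sigma<\rho_0$, $\Omega_\sigma=\{x\in\Omega:d(x)>\sigma\}$. This is a smooth domain with interior and exterior tangent balls of radius $2\rho_0$, and $d_\sigma=d-\sigma$ is the distance to its boundary.
\end{itemize}

\section{One-dimensional estimates for $W^{1,p}_{\rm loc}$-sub and supersolutions}

We use three classical facts.
\begin{itemize}
\item[(E1)] \emph{Weak comparison.} If $U$ is bounded, $u,v\in\W(U)$, $-\Delta_pu\le-\Delta_pv$ in $U$ and $u\le v$ on $\partial U$, then $u\le v$ in $U$.
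\item[(E2)] \emph{Weak Harnack inequality} \cite{Tr}. There are $q,C>0$, depending on $N$ and $p$, such that if $0\le z\in\W(B_{4R})$ and $-\Delta_pz\ge-M$ in $B_{4R}$, with $M\ge0$, then
$$\Big(\frac1{|B_R|}\int_{B_R}z^q\Big)^{1/q}\le C\Big(\inf_{B_R}z+(MR^p)^{1/(p-1)}\Big).$$
By a chain of balls, this gives the strong maximum principle and the following estimate. If $z\ge0$ is continuous and $-\Delta_pz\ge0$ in a domain $D$, $B\subset D$ is a ball and $K\subset D$ is compact, then $\min_Kz\ge c\inf_Bz$. The constant $c>0$ depends only on $p$ and on $(D,B,K)$ up to similarity.
\item[(E3)] \emph{Regularity} \cite{To,Li}. Local bounds for $u$ and $\Delta_pu$ in $L^\infty$ give local $C^{1,\alpha}$ bounds for $u$. In a smooth bounded domain $U$, the solution operator $(-\Delta_p)^{-1}$ with zero boundary values is continuous and compact on $C(\overline U)$.
\end{itemize}

The first lemma is the compact contact set argument of Arcoya and Ruiz \cite{AR}.

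\begin{lemma}\label{contact}
Let $U$ be open, let $w\le v$ belong to $W^{1,p}_{\rm loc}(U)\cap C(U)$, and suppose that $-\Delta_pw\le h_1$ and $-\Delta_pv\ge h_2$ with $h_1,h_2\in C(U)$. If $K=\{w=v\}$ is compact and $h_1<h_2$ on $K$, then $K=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise choose an open set $V$ with $K\subset V\Subset U$ and $h_1<h_2$ in $V$. Then $\eta=\min_{\partial V}(v-w)>0$, and (E1) gives $w+\eta\le v$ in $V$, which is false on $K$.
\end{proof}

We shall compare with one-dimensional profiles, an idea used near the boundary in \cite{CRT} and for the construction of supersolutions in \cite{FGZ}. Composing the profiles with $p$-harmonic functions produces no error terms, and sliding them makes monotonicity of $g$ unnecessary.

Let $Q>0$ be continuous, piecewise $C^1$ and non-increasing on $(0,r)$, with $r\le\infty$, and let $H(s)=\int_0^sQ^{-1/p}$. Let $\zeta$ be a smooth $p$-harmonic function without critical points and with values in $H((0,r))$. Then $w=H^{-1}(\zeta)$ satisfies $\nabla w=Q(w)^{1/p}\nabla\zeta$, so that
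\begin{equation}\label{profile}
-\Delta_pw=-\operatorname{div}\big(Q(w)^{1/p'}|\nabla\zeta|^{p-2}\nabla\zeta\big)=-\frac1{p'}Q'(w)|\nabla\zeta|^p.
\end{equation}
For $Q(t)=\int_t^rg$ we write
$$H_{g,r}(s)=\int_0^s\Big(\int_t^rg\Big)^{-1/p}dt,\qquad0\le s\le r.$$
We denote by $\psi_{g,r}$ the inverse of $H_{g,r}$, extended by the value $r$ on $[T_g(r),\infty)$. Note that $H_{g,r}(s)$ is non-increasing in $r$. Also, $T_g$ is bounded on each interval $[a,b]\subset(0,\infty)$, because there $\int_t^rg\ge c\min\{r-t,a/2\}$ and $p>1$.

\begin{lemma}\label{lower}
Let $v\in\W(B_{2\rho}(y))$ satisfy $v>0$ and $-\Delta_pv\ge\mu g(v)$ in $B_{2\rho}(y)$, with $\mu>0$. Put $m=\min_{\overline B_\rho(y)}v$ and $\kappa=4^{-(N-1)/(p-1)}$. Then
\begin{equation}\label{low1}
\kappa\mu^{1/p}\rho\le T_g(m),
\end{equation}
and for every $m_0\in(0,m]$,
\begin{equation}\label{low2}
v(x)\ge\psi_{g,m_0}\big(\kappa\mu^{1/p}(2\rho-|x-y|)\big)\quad\mbox{in }B_{2\rho}(y).
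\end{equation}
\end{lemma}
\begin{proof}
Take $y=0$. Since $v$ is not constant in $B_\rho$, the strong maximum principle gives $v>m$ there. Hence $m$ is attained on $\partial B_\rho$, and $m'=\min_{\overline B_{\rho/2}}v>m$.

Let $U=\{\rho/2<|x|<2\rho\}$. Let $\zeta$ be the positive radial $p$-harmonic function in $U$ which vanishes for $|x|=2\rho$ and has $\sup_U|\nabla\zeta|=\mu^{1/p}$. As $|\nabla\zeta|$ is a multiple of $|x|^{-(N-1)/(p-1)}$, we have $\zeta(x)\ge\kappa\mu^{1/p}(2\rho-|x|)$.

Take $Q(t)=\eta+(\int_t^mg)^+$ on $(0,\infty)$ and the corresponding $H$. Since $H(m')\ge(m'-m)\eta^{-1/p}$, we can fix $\eta>0$ so small that $\zeta\le H(v)$ on $\partial U$. Suppose that $k=\max_{\overline U}(\zeta-H(v))>0$. The maximum is attained on a compact set $K\subset U$, on which $\zeta-k=H(v)>0$. In the open set $\{x\in U:\zeta>k\}$, the function $w=H^{-1}(\zeta-k)$ satisfies $w\le v$, with contact set $K$. By \eqref{profile}, $-\Delta_pw\le\mu g(w)/p'$. Since $p'>1$, this contradicts Lemma \ref{contact}. Thus $\zeta\le H(v)$ in $U$.

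Now let $x\in B_{2\rho}$. If $v(x)>m_0$, then \eqref{low2} is trivial. If $v(x)\le m_0$, then $|x|\ge\rho$ and
$$\kappa\mu^{1/p}(2\rho-|x|)\le H(v(x))\le H_{g,m}(v(x))\le H_{g,m_0}(v(x)).$$
This proves \eqref{low2}. Taking $m_0=m$ and $x\in\partial B_\rho$ with $v(x)=m$ gives \eqref{low1}.
\end{proof}

\begin{lemma}\label{upper}
Let $0\le\sigma<\rho_0$, $\epsilon\ge0$ and $\mu>0$. Let $v\in\W(\Omega_\sigma)$ satisfy $v=\epsilon$ on $\partial\Omega_\sigma$, and $\epsilon<v\le r$ and $-\Delta_pv\le\mu g(v)$ in $\Omega_\sigma$. Then
$$H_{g,r}(v)\le H_{g,r}(\epsilon)+C_0\mu^{1/p}d_\sigma\quad\mbox{in }\Omega_\sigma,$$
where $C_0$ depends only on $\Omega$ and $p$.
\end{lemma}
\begin{proof}
Fix $x_0\in\Omega_\sigma$, and let $B_{\rho_0}(y)$ be the exterior ball tangent to $\partial\Omega_\sigma$ at a point nearest to $x_0$. Let $\zeta$ be the increasing $p$-harmonic function of $|x-y|$ which vanishes for $|x-y|=\rho_0$ and has $|\nabla\zeta|^p=2p'\mu$ for $|x-y|=\rho_0+\diam\Omega$. Then $\zeta\ge0$ and $|\nabla\zeta|^p\ge2p'\mu$ on $\Ob_\sigma$, and $\zeta(x_0)\le C_0\mu^{1/p}d_\sigma(x_0)$.

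Let $r'>r$ and $H=H_{g,r'}$. Suppose that $k=\max_{\Ob_\sigma}(H(v)-\zeta)>H(\epsilon)$. The maximum is attained on a compact subset $K$ of the open set $\{x\in\Omega_\sigma:\zeta+k<T_g(r')\}$. In this set $w=H^{-1}(\zeta+k)$ satisfies $w\ge v$, with contact set $K$, and $-\Delta_pw\ge2\mu g(w)$ by \eqref{profile}. This contradicts Lemma \ref{contact}. Hence $H(v(x_0))\le H(\epsilon)+\zeta(x_0)$, and we conclude by monotone convergence as $r'\downarrow r$.
\end{proof}

\begin{lemma}\label{ball}
Given $g$ and $0<a<b$, there are $\theta,c>0$ with the following property. Let $v$ be as in Lemma \ref{upper}, with $-\Delta_pv\ge0$, $\epsilon\le a/2$ and $a\le\nm v\le b$. Let $x_0$ be a maximum point of $v$ and $R=\theta\mu^{-1/p}$. Then $B_{4R}(x_0)\subset\Omega_\sigma$ and $v\ge c$ in $B_R(x_0)$.
\end{lemma}
\begin{proof}
By Lemma \ref{upper}, $C_0\mu^{1/p}d_\sigma(x_0)\ge H_{g,b}(a)-H_{g,b}(a/2)>0$. This gives the inclusion for small $\theta$.

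Put $k=\nm v-a/2\ge a/2$ and $M=\max_{[a/2,b]}g$. Test the inequality for $v$ with $\varphi\min\{1,(v-k)^+/\eta\}$, where $0\le\varphi\in C_c^\infty(\Omega_\sigma)$, and let $\eta\to0^+$. We obtain $-\Delta_p\max\{v,k\}\le\mu M$. The function $z=\nm v-\max\{v,k\}\ge0$ vanishes at $x_0$, so (E2) bounds its $L^q$ mean over $B_R(x_0)$ by $C(M\theta^p)^{1/(p-1)}$. For small $\theta$ it follows that $z<a/2$, and therefore $v>a/2$, on at least half of $B_R(x_0)$. Applying (E2) to $v$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For $\epsilon\ge0$ and $0\le\sigma<\rho_0$ we consider
$$
(P_{\epsilon,\sigma})\quad\left\{\begin{array}{l}
-A(x,I(v))\Delta_pv=\lambda f(x,v)\ \mbox{ in }\Omega_\sigma,\qquad I(v)=\displaystyle\int_{\Omega_\sigma}v^\gamma dx<\infty,\\[2mm]
v>\epsilon\ \mbox{ in }\Omega_\sigma,\quad v=\epsilon\ \mbox{ on }\Ob\setminus\Omega_\sigma,
\end{array}\right.
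$$
with $\lambda>0$ and $v\in\W(\Omega_\sigma)$. If $\epsilon>0$, we also count the constant pair $(0,\epsilon)$ as a solution. For $\sigma=0$ and $v=u+\epsilon$ this is the regularization of \cite{CRT,SSM}, and $(P_{0,0})$ is $(P)$. By an \emph{approximating sequence} we mean a sequence $(\lambda_n,v_n)$ of solutions of $(P_{\epsilon_n,\sigma_n})$ with $\epsilon_n,\sigma_n\to0$. Zero values of $\epsilon_n$ and $\sigma_n$ are allowed.

Under $(A_\gamma)$, for every $r>0$ there are positive constants such that
\begin{equation}\label{Abd}
\Al_r\le A(x,I(v))\le\Au_r\quad\mbox{whenever }\nm v\le r.
\end{equation}

\begin{lemma}\label{approx}
Let $\epsilon>0$ and $\gamma\in\R$. There is a closed connected set $\Cc_{\epsilon,\sigma}\subset X$ of solutions of $(P_{\epsilon,\sigma})$ which contains $(0,\epsilon)$ and on which $\nm v$ is unbounded. Each set $\Cc_{\epsilon,\sigma}\cap\{\nm v\le r\}$ is compact.
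\end{lemma}
\begin{proof}
By (E3), the map
$$\Phi(\lambda,u)=(-\Delta_p)^{-1}\big[\lambda f(x,u^++\epsilon)/A(x,I(u^++\epsilon))\big]$$
is continuous and compact from $\R\times C(\Ob_\sigma)$ to $C(\Ob_\sigma)$, and $\Phi(0,\cdot)=0$. For such maps, \cite[Theorem 3.2]{Ra} provides an unbounded closed connected set of solutions of $u=\Phi(\lambda,u)$, with $\lambda\ge0$, which contains $(0,0)$. On it, $u>0$ in $\Omega_\sigma$ when $\lambda>0$. Setting $v=u+\epsilon$ we obtain $\Cc_{\epsilon,\sigma}$, and its closed bounded subsets are compact. If $\epsilon\le v\le r$, then $-\Delta_pv\ge c\lambda$ with $c=c(\epsilon,\sigma,r)>0$. Hence $r\ge(c\lambda)^{1/(p-1)}(-\Delta_p)^{-1}1$ by (E1), and $\lambda$ is bounded. The remaining assertions follow.
\end{proof}

The next lemma controls the non-local term for $\gamma<0$. For $0<s<r$, a change of variables gives
\begin{equation}\label{J}
\int_0^{H_{g,r}(s)}\psi_{g,r}(\tau)^\gamma d\tau=\int_0^st^\gamma\Big(\int_t^rg\Big)^{-1/p}dt.
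\end{equation}
This is finite if and only if $J_\gamma(g)<\infty$, because $\int_t^rg\big/\int_t^1g$ has a positive finite limit as $t\to0^+$.

\begin{lemma}\label{tail}
Let $\gamma<0$, $J_\gamma(\fl)<\infty$ and $\mu,m_0>0$. Then $\int_{\{0<d_\sigma<\tau\}}v^\gamma dx\to0$ as $\tau\to0^+$, uniformly over all $\sigma\in[0,\rho_0)$ and $v\in\W(\Omega_\sigma)$ such that $v>0$ and $-\Delta_pv\ge\mu\fl(v)$ in $\Omega_\sigma$, and $v\ge m_0$ on $\{d\ge\rho_0\}$.
\end{lemma}
\begin{proof}
If $0<d_\sigma(x)<\rho_0$, there is a ball $B_{2\rho_0}(y)\subset\Omega_\sigma$ with $2\rho_0-|x-y|=d_\sigma(x)$, and $v\ge m_0$ on $\overline B_{\rho_0}(y)$. By \eqref{low2}, $v(x)\ge\psi_{\fl,m_0}(\kappa\mu^{1/p}d_\sigma(x))$. Now use the coarea formula and \eqref{J}.
\end{proof}

\begin{lemma}\label{compact}
Assume $J_\gamma(\fl)<\infty$. Let $(\lambda_n,v_n)$ be an approximating sequence, bounded in $X$, such that $A(x,I(v_n))$ lies between two positive constants. Then a subsequence converges in $X$ to some $(\lambda,u)$. Either $u\equiv0$, or $(\lambda,u)\in\Sol$ and $I(v_n)\to\int_\Omega u^\gamma$ along the subsequence.
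\end{lemma}
\begin{proof}
We pass to subsequences without comment. We may assume that $\lambda_n\to\lambda$ and, unless $v_n\to0$ uniformly, that $0<a\le\nm{v_n}\le b$ and $\epsilon_n\le a/2$. We have
$$c\lambda_n\fl(v_n)\le-\Delta_pv_n\le C\lambda_n\fu(v_n)\quad\mbox{in }\Omega_{\sigma_n}.$$
By Lemma \ref{ball}, $\Omega$ contains a ball of radius $4\theta(C\lambda_n)^{-1/p}$, so $\lambda>0$. The same lemma shows that the $v_n$ are bounded away from zero on a fixed ball. By (E2) this is true on every compact subset of $\Omega$, for large $n$. Hence (E3) gives $v_n\to u>0$ in $C^1_{\rm loc}(\Omega)$.

By Lemma \ref{upper}, $v_n\le\psi_{\fu,b}(H_{\fu,b}(\epsilon_n)+C'd)$ on $\Ob$. Thus $u$ extends continuously by zero to $\partial\Omega$, and $v_n\to u$ uniformly on $\Ob$. The convergence $I(v_n)\to\int_\Omega u^\gamma<\infty$ is clear if $\gamma\ge0$, and follows from Lemma \ref{tail} and Fatou's lemma if $\gamma<0$. We can now pass to the limit in the equation.
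\end{proof}

A connected set of solutions cannot cross a strict supersolution. This principle is familiar in bifurcation theory (see G\'amez \cite{Ga}), and we need the following form of it.

\begin{lemma}\label{sweep}
Let $w$ be a $\mu$-supersolution in $\Omega$ and let $0\le\epsilon<\min_{\Ob_\sigma}w$. Let $K\subset X$ be a connected set which contains $(0,\epsilon)$, and whose other points solve $(P_{\epsilon,\sigma})$ and satisfy $\lambda<\mu\min_{\Ob}A(\cdot,I(v))$. Then $v<w$ on $\Ob_\sigma$ for all $(\lambda,v)\in K$.
\end{lemma}
\begin{proof}
The subset of $K$ where $v<w$ on $\Ob_\sigma$ is non-empty and relatively open. Since $v=\epsilon<w$ on $\partial\Omega_\sigma$, Lemma \ref{contact} shows that it coincides with the relatively closed subset where $v\le w$ on $\Ob_\sigma$.
\end{proof}

We also recall three topological facts \cite[Chapters IV and V]{Na}. The first two are standard consequences of the cut wire theorem.
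\begin{itemize}
\item[(C1)] If $F$ is a compact proper subset of a connected metric space $Z$, every component of $F$ meets the boundary of $F$ in $Z$.
\item[(C2)] If $K$ is a compact connected metric space, $h:K\to\R$ is continuous and $[a,b]\subset h(K)$, then $h(K')=[a,b]$ for some compact connected $K'\subset K$.
\item[(C3)] A sequence of non-empty compact connected sets with relatively compact union has a subsequence converging, in the Hausdorff metric, to a compact connected set.
\end{itemize}
Under $(A_\gamma)$, (C3) applies to any uniformly bounded sequence of compact connected sets $K_n$ of solutions of $(P_{\epsilon_n,\sigma_n})$ with $\epsilon_n,\sigma_n\to0$. Indeed, a sequence in $\bigcup K_n$ either has infinitely many terms in one $K_n$, or has an approximating subsequence, to which \eqref{Abd} and Lemma \ref{compact} apply.

\begin{proof}[\textbf{Completion of the proof of Theorem \ref{T1}}]
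Clearly c) implies b).

\emph{Claim 1: b) implies a), and also the following property:}
\begin{equation}\label{floor}
\begin{array}{l}
\mbox{for each $\mu>0$ there is $u_\mu\in C(\Ob)$, positive in $\Omega$, such that}\\
\mbox{$w\ge u_\mu$ for every $\mu$-supersolution $w$ in $\Omega$ with $\min_{\Ob}w>0$.}
\end{array}
\end{equation}
Let $\Sigma$ be a continuum emanating from $(0,0)$. Choose $0<\eta<\min\{1,\mu\Al_1\}$ so small that $F=\Sigma\cap\{\lambda+\nm u\le\eta\}$ differs from $\Sigma$. Since $\Sigma$ is closed, $F$ is compact by Lemma \ref{compact}. By (C1), the component of $(0,0)$ in $F$ contains a solution $(\lambda,u_\mu)$. Lemma \ref{sweep}, applied to this component with $\epsilon=\sigma=0$, gives \eqref{floor}. In particular $\Lambda(r)\le\mu$ for $r<\nm{u_\mu}$. As $\mu$ is arbitrary, a) follows.

\emph{Claim 2: a) implies that an unbounded continuum emanates from $(0,0)$.}
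Let $\mathcal F$ be the set of limits in $X$ of approximating sequences with $\epsilon_n>0$ and $\sigma_n=0$. This set is closed and contains $(0,0)$. Let $(\lambda,u)=\lim(\lambda_n,v_n)\in\mathcal F$. If $u\not\equiv0$, then $(\lambda,u)\in\Sol$ by Lemma \ref{compact}. If $u\equiv0$, then for large $n$ the function $v_n$ is a $(\lambda_n/\Au_1)$-supersolution which is positive on $\Ob$. Hence
$$\lambda_n\le\Au_1\,\Lambda(\nm{v_n})\to0.$$
Thus $\mathcal F\subset\Sol\cup\{(0,0)\}$.

Let $\Sigma$ be the component of $(0,0)$ in $\mathcal F$, which is closed. Fix $R>1$. By (C1), the component of $(0,1/n)$ in $\Cc_{1/n,0}\cap\{\lambda+\nm v\le R\}$ contains a point with $\lambda+\nm v=R$. By (C3), a subsequence of these components converges to a connected subset of $\mathcal F$ containing $(0,0)$ and a point with $\lambda+\nm u=R$. So $\Sigma$ is unbounded.

\emph{Claim 3: $\nm u$ is unbounded on this continuum, so that a) implies c).}
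Suppose that $\nm u<r$ on $\Sigma$. By Claim 1, \eqref{floor} holds. If $(\lambda,u)\in\Sigma$ and $\lambda>\Au_r$, then $u$ is a uniform limit of $1$-supersolutions which are positive on $\Ob$. Hence $u\ge u_1$. For a fixed ball $B_{2\rho}\subset\Omega$, \eqref{low1} gives
$$\kappa(\lambda/\Au_r)^{1/p}\rho\le\sup\big\{T_{\fl}(t):\textstyle\min_{\overline B_\rho}u_1\le t\le r\big\}<\infty.$$
Therefore $\Sigma$ is bounded, a contradiction.

Finally, let $\inf A>0$ and $\sup_r\Lambda(r)=\infty$, and let $\Sigma$ be as in c). If $\Proj\Sigma$ were bounded, there would be a $\mu$-supersolution $w$, positive on $\Ob$, with $\mu\inf A>\sup\Proj\Sigma$. Lemma \ref{sweep} would give $u<w$ for all $(\lambda,u)\in\Sigma$, contrary to c).
\end{proof}

\section{Proof of Theorems \ref{T2}, \ref{T3} and \ref{T4}}

The supersolutions defining $\Lambda^*$ may vanish on $\partial\Omega$. This is the reason for the parameter $\sigma$.

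\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
If an approximating sequence converges to $(\lambda,0)$, then $\overline D\subset\Omega_{\sigma_n}$ for large $n$, and $\lambda_n\le\Au_1\Lambda_D(\nm{v_n})\to0$. Together with Lemma \ref{compact}, this shows that every limit of an approximating sequence lies in $\Sol\cup\{(0,0)\}$. In particular this set is closed, and so is $\Sigma$. Since $\Lambda\le\Lambda_D$, Theorem \ref{T1} shows that $\Sigma$ is unbounded.

If $A$ is bounded and $(\lambda,u)\in\Sol$, then $u$ is a $(\lambda/\sup A)$-supersolution. This gives the last inequality in \eqref{proj}. For unbounded $A$ that inequality is trivial, since $\Sol\ne\emptyset$ implies $\Lambda^*>0$.

To prove the first inequality, let $0<\lambda_0<\Lambda^*\inf A$, and choose a $\mu$-supersolution $w$ in $\Omega$ with $\lambda_0<\mu\inf A$. Take positive numbers $\sigma_n\to0$ and $\epsilon_n\to0$ with $\epsilon_n<\min_{\Ob_{\sigma_n}}w$. Let $K_n$ be the component of $(0,\epsilon_n)$ in
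$$\Cc_{\epsilon_n,\sigma_n}\cap\{\lambda\le\lambda_0,\ \nm v\le\nm w\}.$$
By Lemma \ref{sweep}, $\nm v<\nm w$ on $K_n$. Hence, by (C1), $K_n$ contains a point with $\lambda=\lambda_0$. By (C3), a subsequence of $(K_n)$ converges to a connected subset of $\Sol\cup\{(0,0)\}$ containing $(0,0)$ and a point with $\lambda=\lambda_0$. Thus $\lambda_0\in\Proj\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The upper bounds in \eqref{est1} and \eqref{est2} follow from \eqref{low1} with $g=f_B$ and $2\rho=R$. For the lower bounds, fix $t>0$ and put $T=T_{\fu}(t)$. Choose an affine function $\zeta$ with $|\nabla\zeta|=T/(2\diam\Omega)$ and $T/4\le\zeta\le3T/4$ on $\Ob$. Then $w=\psi_{\fu,t}(\zeta)$ satisfies $0<w<t$ on $\Ob$. By \eqref{profile} it is a $\mu$-supersolution with $\mu=|\nabla\zeta|^p/p'$, as required.

The number $T_g(r)$ depends only on the restriction of $g$ to $(0,r]$, decreases when $g$ increases, and satisfies $T_{cg}=c^{-1/p}T_g$. So a) follows from \eqref{est1} and Theorem \ref{T1}. In b), both sides of the equivalence imply $T_g(0^+)=0$. Then $\Lambda_B(0^+)=0$ for any ball $B\Subset\Omega$, and $T_g$ is bounded on bounded intervals. Now b) follows from \eqref{est2} and Theorem \ref{T2}.
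\end{proof}

\begin{remark}\label{R1}
If $g(t)\ge Mt^{p-1}$ on $(0,r]$, then $T_g(r)^p\le C(p)/M$. So if $(f_0)$ holds merely on a ball $B\Subset\Omega$, then $\Lambda_B(0^+)=0$. Moreover, $T_{\fu}(r)\ge(r-1)(\int_1^r\fu)^{-1/p}$ for $r>1$. Thus $(f_\infty)$ implies $T_{\fu}(r)\to\infty$, and the weaker condition $\liminf_{r\to\infty}r^{-p}\int_1^r\fu=0$ already implies $\Lambda^*=\infty$. This recovers Theorem A. Here are two examples which it does not cover.

$i)$ Let $f(x,t)=t^{p-1}/(|x-x_0|^\beta+t)$ with $x_0\in\Omega$ and $\beta>p$. The limit in $(f_0)$ is finite for all $x\ne x_0$. However, if $B_R(x_0)\subset D\Subset\Omega$, then \eqref{est1} gives $\Lambda_D(0^+)\le CR^{\beta-p}$. Letting $R\to0$ we get $\Lambda_D(0^+)=0$.

$ii)$ Let $f=g(t)$, where $t^p\le g(t)\le1$ on $(0,1]$, $g(2^{-n})=2^{-np}$ for all $n\geq1$, and $\{g<1\}\cap(0,r)$ has measure at most $r^{2p'}$ for $r\le1$. Then $\liminf_{t\to0^+}g(t)/t^{p-1}=0$. For $r/2\le t<r$ we have $\int_t^rg\ge(r/2)^p(r-t)$, and also $\int_t^rg\ge(r-t)/2$ when $r-t\ge2r^{2p'}$. The interval $(r/2,r)$ contributes at least half of $T_g(r)$, so $T_g(r)\le C(r+r^{1/p'})\to0$.
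\end{remark}

In Theorems \ref{T4} and \ref{T5} the limit of the sets $\Cc_{\epsilon,0}$ may contain pairs $(\lambda,0)$, or may escape to infinity. We therefore pass to the limit on nested compact pieces.

\begin{lemma}\label{nested}
Let $h(\lambda,v)$ denote either $\nm v$ or $I(v)$. Suppose that for all $0<a<b$:
\begin{itemize}
\item[$i)$] for small $\epsilon>0$, $\Cc_{\epsilon,0}$ contains a compact connected set $K$ with $[a,b]\subset h(K)$;
\item[$ii)$] every approximating sequence with $\sigma_n=0$ and $a\le h\le b$ has a subsequence which converges to some $(\lambda,u)\in\Sol$ and along which $h$ tends to $h(\lambda,u)$.
\end{itemize}
Then there are compact connected sets $\Sigma_2\subset\Sigma_3\subset\dots\subset\Sol$ with $h(\Sigma_j)=[1/j,j]$. Their union $\Sigma$ is connected. Each point of $\Sigma$ is the limit of an approximating sequence with $\epsilon_n>0$ and $\sigma_n=0$, along which $h$ converges to its value at that point.
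\end{lemma}
\begin{proof}
The function $h$ is continuous on $\Cc_{\epsilon,0}$. By $i)$ and repeated use of (C2), there are $\epsilon_n\to0^+$ and compact connected sets
$$\Cc_{\epsilon_n,0}\supset K_{n,n}\supset K_{n,n-1}\supset\dots\supset K_{n,2},\qquad h(K_{n,j})=[1/j,j].$$
By $ii)$, $\bigcup_{n\ge j}K_{n,j}$ is relatively compact for each $j$. By (C3) and a diagonal argument, $K_{n,j}\to\Sigma_j$ for every $j$ along one subsequence. The inclusions pass to the limit, and the other properties follow from $ii)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We start with a classical estimate for time maps (compare \cite{FOZ}):
\begin{equation}\label{opial}
0<M<L(g)\quad\Longrightarrow\quad\liminf_{r\to0^+}T_g(r)\le M^{-1/p}\int_0^1(1-s^p)^{-1/p}ds.
\end{equation}
Indeed, let $G(t)=\int_1^tg-Mt^p$. There are arbitrarily small $t_0$ with $G(t_0)>G(0^+)\ge-\infty$. At a maximum point $r$ of $G$ on $(0,t_0]$ we have $\int_t^rg\ge M(r^p-t^p)$ for $0<t<r$, and \eqref{opial} follows.

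a) We apply Lemma \ref{nested} with $h=\nm v$. Condition $i)$ follows from Lemma \ref{approx} and (C1). By Lemma \ref{compact}, condition $ii)$ reduces to the following statement.

\emph{Claim: $\lambda_n$ is bounded along any approximating sequence with $\sigma_n=0$ and $a\le\nm{v_n}\le b$.}

Suppose that $\lambda_n\to\infty$, and let $x_n$ be a maximum point of $v_n$. By Lemma \ref{ball}, for large $n$ we have $d(x_n)\ge4R_n$ and $v_n\ge c$ in $B_{R_n}(x_n)$, where $R_n=\theta(\lambda_n/\Al_b)^{-1/p}\to0$. Choose a unit vector $\nu_n$ such that
\begin{equation}\label{ray}
d(x_n+\tau\nu_n)\ge\min\{d(x_n)+\tau,\rho_0\}\quad\mbox{for }0\le\tau\le\rho_0.
\end{equation}
One can take $\nu_n=\nabla d(x_n)$ if $d(x_n)\le2\rho_0$, and any unit vector otherwise. For $0<\tau\le\rho_0$ the ball $B_\tau(x_n+\tau\nu_n)$ lies in $\Omega$. Let $m_n(\tau)$ be the minimum of $v_n$ on $\overline B_{\tau/2}(x_n+\tau\nu_n)$. This is a continuous function of $\tau$, and \eqref{low1} gives
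\begin{equation}\label{growth}
T_{\fl}(m_n(\tau))\ge\frac{\kappa\tau}2(\lambda_n/\Au_b)^{1/p}=c_1\frac{\tau}{R_n},
\end{equation}
with $c_1>0$ independent of $n$.

By \eqref{opial} there are $t_k\to0^+$ and $\ell>0$ such that $T_{\fl}(t_k)<c_1\ell$ for all $k$. Hence $m_n$ takes none of the values $t_k$ on $[\ell R_n,\rho_0]$. For large $n$, \eqref{ray} shows that $\Omega$ contains the ball of centre $x_n+\ell R_n\nu_n$ and radius $(\ell+4)R_n$, and this ball contains $B_{R_n}(x_n)$. So (E2) gives $m_n(\ell R_n)\ge c_2$, with $c_2>0$ independent of $n$. Fix $k$ with $t_k<c_2$. By continuity, $t_k<m_n(\rho_0)\le b$. Since $T_{\fl}$ is bounded on $[t_k,b]$, this contradicts \eqref{growth} at $\tau=\rho_0$. The Claim is proved, and Lemma \ref{nested} provides $\Sigma$.

Suppose now that $L(f_B)=\infty$, where $B=B_{2\rho}(y)$, and put $m(u)=\min_{\overline B_\rho(y)}u$. By \eqref{opial} there are $s_k\to0^+$ with $T_{f_B}(s_k)\to0$. Fix $\eta\in(0,1)$. By $ii)$, the set $\Sol\cap\{\nm u=\eta\}$ is compact, so $m\ge c_\eta>0$ on it. Let $s_k<c_\eta$ and $j>1/s_k$. By (C2), $\Sigma_j$ has a connected subset on which the range of $\nm u$ is $[1/j,\eta]$. On this subset $m$ takes values below and above $s_k$. Hence it contains a point with $m(u)=s_k$, and there, by \eqref{low1},
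$$\nm u\le\eta,\qquad\lambda\le\Au_1(\kappa\rho)^{-p}T_{f_B}(s_k)^p.$$
Letting $k\to\infty$ and then $\eta\to0$, we obtain $(0,0)\in\overline\Sigma$.

b) Let $(\lambda_n,u_n)\in\Sol$ tend to $(0,0)$, and put $r_n=\nm{u_n}$. Lemma \ref{upper}, at a maximum point of $u_n$, gives
$$r_n\Big(\int_0^{r_n}\fu\Big)^{-1/p}\le T_{\fu}(r_n)\le C\lambda_n^{1/p}\to0.$$
Hence $L(\fu)=\infty$.
\end{proof}

\begin{remark}\label{R2}
The criteria of Theorems \ref{T3} and \ref{T4} are different. Let $f=g(t)=t^p+(\sin\log t)^+$. Then $\int_0^tg\ge ct$, so $L(g)=\infty$, and an unbounded connected set of solutions accumulates at $(0,0)$. On the other hand, $g(t)=t^p$ on $[e^{-\pi}r_n,r_n]$ for $r_n=e^{-2\pi n}$. Thus $T_g(r_n)\ge(1-e^{-\pi})r_n^{-1/p}\to\infty$, and no continuum emanates from $(0,0)$.
\end{remark}

\section{A non-autonomous problem with a singular non-local term}

In this section $\gamma<0$ and $\sigma=0$, and $(A_\gamma)$ is not assumed. We use the non-local term itself as the parameter, since $A(x,I(v))$ lies between two positive constants as long as $I(v)$ is bounded.

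\begin{lemma}\label{three}
Assume that $J_\gamma(\fl)<\infty$ and $T_{\fu}(r)\to\infty$ as $r\to\infty$. Let $(\lambda_n,v_n)$ solve $(P_{\epsilon_n,0})$, with $0\le\epsilon_n\le1$ and $I(v_n)$ bounded. Then
$$\nm{v_n}\to\infty\quad\Longleftrightarrow\quad\lambda_n\to\infty\quad\Longleftrightarrow\quad I(v_n)\to0.$$
\end{lemma}
\begin{proof}
If $r_n=\nm{v_n}\to\infty$, Lemma \ref{upper} gives $T_{\fu}(r_n)\le H_{\fu,2}(1)+C\lambda_n^{1/p}$ for large $n$. Hence $\lambda_n\to\infty$.

Suppose that $\lambda_n\to\infty$. Take any ball $B_{4R}\subset\Omega$ and put $m_n=\min_{\overline B_R}v_n$. By the inequality between power means and (E2),
$$\Big(\frac{I(v_n)}{|B_R|}\Big)^{1/\gamma}\le\Big(\frac1{|B_R|}\int_{B_R}v_n^\gamma\Big)^{1/\gamma}\le\Big(\frac1{|B_R|}\int_{B_R}v_n^q\Big)^{1/q}\le Cm_n.$$
So $m_n$ is bounded away from zero. By \eqref{low1}, $T_{\fl}(m_n)\to\infty$, and therefore $m_n\to\infty$. Thus $v_n\to\infty$ locally uniformly in $\Omega$, and Lemma \ref{tail} gives $I(v_n)\to0$.

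Finally, $I(v_n)\to0$ implies $\nm{v_n}\to\infty$, because $I(v)\ge|\Omega|\,\nm v^\gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
a) Let $(\lambda,u)\in\Sol$ and $r=\nm u$. By Lemma \ref{upper}, $u\le\psi_{\fu,r}(Cd)$ for some $C>0$. Since $\gamma<0$ and $u^\gamma\in L^1(\Omega)$, the coarea formula and \eqref{J} give $J_\gamma(\fu)<\infty$.

b) We apply Lemma \ref{nested} with $h=I$. To check $i)$, fix $\epsilon\in(0,1]$ with $|\Omega|\epsilon^\gamma>b$. On $\Cc_{\epsilon,0}$ we have $I\le|\Omega|\epsilon^\gamma$, with equality at $(0,\epsilon)$. By (C1), for $r>\epsilon$ the component of $(0,\epsilon)$ in $\Cc_{\epsilon,0}\cap\{\nm v\le r\}$ contains a point with $\nm v=r$. If $r$ is large, then $I<a$ at that point by Lemma \ref{three}. This proves $i)$.

To check $ii)$, let $a\le I(v_n)\le b$. Lemma \ref{three}, applied to subsequences, shows that $(\lambda_n,v_n)$ is bounded in $X$. Moreover $\nm{v_n}\ge(b/|\Omega|)^{1/\gamma}>0$, so $ii)$ follows from Lemma \ref{compact}.

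We obtain a connected set $\Sigma\subset\Sol$ with $I(\Sigma)=(0,\infty)$. By Lemma \ref{three}, $\lambda\to\infty$ along any sequence in $\Sigma$ with $I\to0$. Hence the interval $\Proj\Sigma$ is unbounded.

Assume in addition that $\Lambda(0^+)=0$ and that $A(\cdot,s_k)\le M$ for some $s_k\to\infty$. Property \eqref{floor} does not involve $A$ or $\gamma$, so it holds by the proof of Theorem \ref{T1} applied to the local problem. Suppose that $\lambda\ge\lambda_0>0$ on $\Sigma$, and put $\mu=\lambda_0/(2M)$. Choose $(\lambda_k,z_k)\in\Sigma$ with $I(z_k)=s_k$. By the last assertion of Lemma \ref{nested}, $z_k$ is a uniform limit of $\mu$-supersolutions which are positive on $\Ob$. Hence $z_k\ge u_\mu$. Since also $-\Delta_pz_k\ge\mu\fl(z_k)$, Lemma \ref{tail} shows that $I(z_k)$ is bounded, a contradiction. Therefore $\Proj\Sigma=(0,\infty)$.

It remains to consider $f\asymp t^\delta$ near $t=0$. For small $t$, the integrands of $J_\gamma(\fl)$ and $J_\gamma(\fu)$ are comparable to $t^\gamma$ if $\delta>-1$, to $t^\gamma|\log t|^{-1/p}$ if $\delta=-1$, and to $t^{\gamma-(\delta+1)/p}$ if $\delta<-1$. In each case they are integrable exactly when $\gamma>-\max\{1,(p-1-\delta)/p\}$.
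\end{proof}

\end{document}
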